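\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\Re}{\mathbb R}
\newcommand{\Kdo}{\mathcal{K}^d_o}
\newcommand{\Ktwoo}{\mathcal{K}^2_o}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Normed variants of Macbeath's theorem]{Normed variants of Macbeath's theorem via mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'angi and Wang found the largest possible Busemann volume of a polytope with $d+1$ or $d+2$ vertices in the unit ball of a $d$-dimensional normed space. We derive their theorem from a single application of the monotonicity of mixed volumes, without symmetrization or a limiting process. We also give a direct proof of their theorem on the Holmes--Thompson areas of inscribed polygons.
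\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much of the volume of a convex body can be captured by a polytope with $n$ vertices inside it? Macbeath \cite{Macbeath} showed that this proportion is smallest for ellipsoids. L\'angi and Wang \cite{LW} asked the corresponding question for the unit ball of a normed space, with volume normalized by the norm itself. Their principal result in arbitrary dimension, \cite[Theorem 3.4]{LW}, gives the maximum for Busemann volume when $n=d+1$ or $n=d+2$. They write the polytope as the convex hull of two simplices, and move these towards the origin by shadow systems. A compactness lemma on iterated projections shows that the centered position is reached in the limit, and there they apply volume formulas of Rogers and Shephard \cite{RS58}.

Our main purpose is to show that the simplices need not be moved. The two simplices and their reflections about the origin lie in the unit ball, so every mixed volume of these four sets is at most the volume of the ball. These mixed volumes do not depend on the positions of the sets, they are products of binomial coefficients and the volume of the polytope, and the largest of them gives the sharp bound.

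The closest earlier argument is that of Artstein-Avidan, Einhorn, Florentin and Ostrover \cite{AEFO}, who used the volume of $\conv(K\cup(-K))$ as an upper bound for the mixed volumes of $K$ and $-K$. The case $n=d+1$ is implicit in their paper, and the constant in this case goes back to F\'ary and R\'edei \cite{FR}. What we add is to apply this comparison to the two parts of a Radon partition, rather than to the whole polytope.

We also reprove \cite[Theorem 4.1]{LW} on Holmes--Thompson area, which has the longest proof in that paper. The results of \cite{LW} on Gromov's mass and mass$^*$ are not considered here.

Our notation follows \cite{LW}. Thus $\lambda_d$ is Lebesgue measure, $\kappa_d$ is the volume of the Euclidean unit ball, $\Kdo$ is the set of convex bodies in $\Re^d$ symmetric about the origin $o$, and $B^\circ$ is the polar of $B$.

\begin{definition}
For $B\in\Kdo$ and $n\geq d+1$, let $Q_n(B)$ have the largest volume among the convex polytopes in $B$ with at most $n$ vertices. Its \emph{Busemann} and \emph{Holmes--Thompson volumes} are
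\[
\mu_n^{Bus}(B)=\kappa_d\,\frac{\lambda_d(Q_n(B))}{\lambda_d(B)}
\quad\hbox{and}\quad
\mu_n^{HT}(B)=\frac{\lambda_d(Q_n(B))\,\lambda_d(B^\circ)}{\kappa_d}.
\]
For $\tau\in\{Bus,HT\}$, we write $m^\tau(n,d)$ and $M^\tau(n,d)$ for the infimum and the supremum of $\mu_n^\tau$ on $\Kdo$.
\end{definition}

Both functionals are invariant under invertible linear maps.

Section~\ref{sec:mixed} states the textbook facts that we use. Section~\ref{sec:Bus} proves the theorem on Busemann volume, and Section~\ref{sec:HT}, which is independent of it, proves the one on Holmes--Thompson area. Section~\ref{sec:rem} comments on polytopes with more vertices.

\section{Basic facts about mixed volumes}\label{sec:mixed}

We refer to \cite[Section 5.1]{Schneider} for the following facts. If $K_1,\ldots,K_s\subset\Re^d$ are nonempty compact convex sets of any dimensions, and $t_1,\ldots,t_s\geq0$, then
\begin{equation}\label{eq:poly}
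\lambda_d\Big(\sum_{i=1}^s t_iK_i\Big)=\sum_{d_1+\dots+d_s=d}\frac{d!}{d_1!\cdots d_s!}\,V(K_1[d_1],\ldots,K_s[d_s])\,t_1^{d_1}\cdots t_s^{d_s}.
\end{equation}
Here $V$ is the \emph{mixed volume}, and $K[j]$ stands for $j$ copies of $K$. The mixed volume is monotone in each argument, and $V(B[d])=\lambda_d(B)$. Hence, for a convex body $B$,
\begin{equation}\label{eq:mono}
K_1,\ldots,K_d\subseteq B\quad\Longrightarrow\quad V(K_1,\ldots,K_d)\leq\lambda_d(B).
\end{equation}

Two more facts are needed only in Section~\ref{sec:HT}. Let $K$ be a plane convex body. If $H$ is a convex polygon with counterclockwise oriented side vectors $u_i$, then
\begin{equation}\label{eq:area}
V(H,K)=\frac12\sum_i\max_{x\in K}\det(x,u_i).
\end{equation}
Moreover, the Brunn--Minkowski inequality \cite[Section 7.1]{Schneider} gives
\begin{equation}\label{eq:BM}
\lambda_2(K)\leq\lambda_2\big(\tfrac12(K-K)\big).
\end{equation}

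\section{The maximal Busemann volume of inscribed polytopes}\label{sec:Bus}

Put $c_k=\binom{k}{\lfloor k/2\rfloor}$. We call a simplex \emph{centered} if its centroid is $o$.

\begin{theorem}[L\'angi and Wang]\label{thm:Bus}
Let $d=4m+r\geq3$, where $m$ is an integer and $r\in\{0,1,2,3\}$.
\begin{itemize}
\item[(a)] $M^{Bus}(d+1,d)=\kappa_d/c_d$. This value is attained at $B=\conv(S\cup(-S))$ for every centered $d$-simplex $S$.
\item[(b)] $M^{Bus}(d+2,d)=\kappa_d/(c_{2m+1}c_{2m+r-1})$. This value is attained at
\[
B=\conv(S\cup T\cup(-S)\cup(-T))
\]
whenever $S$ and $T$ are centered simplices of dimensions $2m+1$ and $2m+r-1$ that span complementary subspaces.
\end{itemize}
\end{theorem}

Note that $c_{2m+r-1}$ equals $\binom{2m+r-1}{m}$ for $r\leq1$, and $\binom{2m+r-1}{m+1}$ for $r\geq2$. So (b) contains both (b) and (c) of \cite[Theorem 3.4]{LW}.

The proof rests on one lemma. The formulas \eqref{eq:sum} and \eqref{eq:diff} in its proof, and the volume in the centered case, are classical (see \cite{FR,RS57,RS58}); we verify them on the way.

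\begin{lemma}\label{lem:main}
Let $S,T\subset\Re^d$ be intersecting simplices of dimensions $k\geq1$ and $l=d-k\geq0$, such that $Q=\conv(S\cup T)$ is $d$-dimensional. If $Q\subseteq B\in\Kdo$, then
\[
\lambda_d(B)\geq c_kc_l\,\lambda_d(Q).
\]
Equality holds if $S$ and $T$ are centered and $B=\conv(Q\cup(-Q))$.
\end{lemma}

\begin{proof}
After a linear map, $S$ and $T$ are parallel to the two factors of $\Re^k\times\Re^l$. First,
\begin{equation}\label{eq:sum}
\lambda_d(Q)=\lambda_k(S)\lambda_l(T)\int_0^1(1-t)^l\,kt^{k-1}\,dt=\binom dk^{-1}\lambda_k(S)\lambda_l(T),
\end{equation}
where $\lambda_0(T)=1$ if $l=0$. Indeed, to check this we may translate a common point of $S$ and $T$ to $o$. Then the fiber of $Q$ over $x\in S$ is $(1-t)T$, where $t\geq 0$ is the least number with $x\in tS$.

Second, for $s,t\geq0$ we have
\begin{equation}\label{eq:diff}
\lambda_k(sS-tS)=\lambda_k(S)\sum_{i=0}^k\binom ki^2s^it^{k-i}.
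\end{equation}
It suffices to check this for the simplex $\conv\{o,e_1,\ldots,e_k\}$, of volume $1/k!$. Then $x\in sS-tS$ if and only if the positive coordinates of $x$ add up to at most $s$, and the negative ones to at least $-t$. So each of the $\binom ki$ orthants with $i$ positive coordinates contributes $s^it^{k-i}/(i!\,(k-i)!)$.

The volume of $sS-tS+s'T-t'T$ is the product of \eqref{eq:diff} and its analogue for $T$. Read off the coefficient of $s^it^{k-i}(s')^j(t')^{l-j}$, for which the multinomial factor in \eqref{eq:poly} is $\binom dk\binom ki\binom lj$. Since $\pm S,\pm T\subseteq B$, we get from \eqref{eq:mono} and \eqref{eq:sum} that
\begin{align*}
\lambda_d(B)&\geq V(S[i],-S[k-i],T[j],-T[l-j])\\
&=\frac{\binom ki^2\binom lj^2\lambda_k(S)\lambda_l(T)}{\binom dk\binom ki\binom lj}=\binom ki\binom lj\lambda_d(Q).
\end{align*}
The choice $i=\lfloor k/2\rfloor$, $j=\lfloor l/2\rfloor$ proves the inequality.

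Now let $S$ and $T$ be centered, with vertices $v_0,\ldots,v_k$ and $w_0,\ldots,w_l$. Each point of $B=\conv(Q\cup(-Q))$ has the form
\[
x=\sum\alpha_iv_i+\sum\beta_jw_j,\qquad\sum|\alpha_i|+\sum|\beta_j|\leq1.
\]
Subtract from all the $\alpha_i$ their median, that is, the $(\lfloor k/2\rfloor+1)$st smallest of them. This does not change $x$, as $\sum v_i=o$, and it does not increase $\sum|\alpha_i|$. Do the same with the $\beta_j$. It follows that $x$ lies in a simplex obtained as follows: omit one $v_i$ and one $w_j$, reverse the signs of $\lfloor k/2\rfloor$ of the other $v_i$ and of $\lfloor l/2\rfloor$ of the other $w_j$, and add the vertex $o$. There are $(k+1)(l+1)c_kc_l$ choices. Sign changes do not affect the volume, and replacing a vertex of $S$ or $T$ by $o$ divides its volume by $k+1$ or $l+1$, respectively. So, by \eqref{eq:sum}, each of these simplices has volume $\lambda_d(Q)/((k+1)(l+1))$. Hence $\lambda_d(B)\leq c_kc_l\lambda_d(Q)$.
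\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bus}]
Part (a) is the case $l=0$ of Lemma~\ref{lem:main}.

For (b), let $Q$ be a $d$-dimensional convex hull of $d+2$ points. By Radon's theorem, these can be split into $k+1$ and $l+1$ points, with $k\geq l\geq0$, whose convex hulls $S$ and $T$ intersect. As $d\leq\dim S+\dim T\leq k+l=d$, they are simplices of dimensions $k$ and $l$. Thus Lemma~\ref{lem:main} applies, and it remains to see that, subject to $k+l=d$, the product $c_kc_l$ is smallest for the pair $2m+1$, $2m+r-1$.

The ratio $c_j/c_{j-1}$ is $2$ for even $j$, and $2j/(j+1)$ for odd $j$. So $c_k/2^k$ is the product of the first $\lceil k/2\rceil$ of the numbers $\frac12,\frac34,\frac56,\ldots$. Consequently, $c_kc_l/2^d$ is a product of at most $\lfloor d/2\rfloor+1$ terms of the sequence
\[
\tfrac12,\ \tfrac12,\ \tfrac34,\ \tfrac34,\ \tfrac56,\ \tfrac56,\ \ldots,
\]
and so it is at least the product of the first $\lfloor d/2\rfloor+1$ terms. The pair $k=2m+1$, $l=2m+r-1$ uses exactly these, since $\lceil k/2\rceil=m+1$ and $\lceil l/2\rceil=m+\lfloor r/2\rfloor$.
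\end{proof}

\section{The extremal Holmes--Thompson areas of inscribed polygons}\label{sec:HT}

\begin{theorem}[L\'angi and Wang]\label{thm:HT}
In the plane, the following hold.
\begin{itemize}
\item[(1)] If $n\geq4$ is even, then $M^{HT}(n,2)=\frac{n^2}{\pi}\sin^2\frac\pi n$, and this value is attained at the $o$-symmetric regular $n$-gons.
\item[(2)] $m^{HT}(4,2)=\frac6\pi$, and this value is attained at the $o$-symmetric affinely regular hexagons.
\end{itemize}
\end{theorem}

In \cite{LW}, part (1) is deduced by quoting two known results, which are Lemmas~\ref{lem:sym} and~\ref{lem:product} below. The work there lies in part (2), where an extremal polygon is deformed into a Radon polygon and then shown to be affinely regular. Our proof of (2) needs neither lemma. It is Go\l\k{a}b's inscribed hexagon argument for the perimeter of a unit circle, written as an instance of \eqref{eq:mono}. The inequality itself is classical: by polarity, it amounts to Petty's theorem \cite{Petty} that an $o$-symmetric plane convex body fills at least $3/4$ of its smallest circumscribed parallelogram. For both results, see the survey \cite{MSW}, in particular the discussion around its Proposition~50.

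We prove the two lemmas as well, so that (1) is self-contained. The first one, and the exchange of sides that proves it, go back to Dowker \cite{Dowker}; see also \cite{FT}.

\begin{lemma}\label{lem:sym}
If $B\in\Ktwoo$ and $n=2N\geq4$, then $Q_n(B)$ can be chosen $o$-symmetric.
\end{lemma}

\begin{proof}
Let $Q=Q_n(B)$. If $o\notin\inter Q$, then $\lambda_2(Q)\leq\lambda_2(B)/2$. Take $x,y\in B$ maximizing $\det(x,y)$. Then $B\subseteq[-x,x]+[-y,y]$, so $\conv\{\pm x,\pm y\}$ has area at least $\lambda_2(B)/2$, and can replace $Q$.

Assume that $o\in\inter Q$, and let $p(\theta)\in\bd B$ have polar angle $\theta$. Pushing the vertices radially outwards and adding points if necessary, we may write $Q=\conv\{p(\theta_i)\}$, where $0<\theta_{i+1}-\theta_i<\pi$ and $\theta_{i+n}=\theta_i+2\pi$. The sequence $\theta_i'=\theta_{i+N}-\pi$ describes $-Q$. The sequences $\min(\theta_i,\theta_i')$ and $\max(\theta_i,\theta_i')$ satisfy the same two conditions, and they grow by $\pi$ when $i$ grows by $N$. So they describe two $o$-symmetric polygons, and it suffices to show that their total area is at least that of $Q$ and $-Q$.

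Compare the $i$th terms in the area formula $\frac12\sum\det(p(\theta_i),p(\theta_{i+1}))$. Their sum is unchanged unless one of $[\theta_i,\theta_{i+1}]$ and $[\theta_i',\theta_{i+1}']$ lies in the interior of the other. In that case the sides $[a,e]$, $[b,c]$ are replaced by $[a,c]$, $[b,e]$, where $a,b,c,e,-a,-b$ lie on $\bd B$ in counterclockwise order. The sum changes by $\frac12\det(b-a,e-c)$, which is nonnegative by convexity.
\end{proof}

The second lemma is due to Meyer and Reisner \cite{MR}; for proofs by perturbing an extremal polygon, see \cite{AFZ,BM}. We use instead the infinitesimal form of \eqref{eq:BM}, and test it on the coordinates of points of a circle, in the spirit of Hersch's eigenvalue estimate \cite{Hersch}. For $B\in\Ktwoo$, let
\[
B^*=\{y:\det(x,y)\leq1\hbox{ for all }x\in B\}.
\]
This is $B^\circ$ rotated by a right angle.

\begin{lemma}\label{lem:product}
If $P\in\Ktwoo$ is a polygon with $n=2N$ vertices, then
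\[
\lambda_2(P)\lambda_2(P^\circ)\leq n^2\sin^2\frac\pi n.
\]
\end{lemma}

\begin{proof}
Let $p_i$ be the vertices in counterclockwise order, indexed mod $n$, and set
\[
a_i=\det(p_i,p_{i+1}),\qquad q_i=(p_{i+1}-p_i)/a_i,\qquad b_i=\det(q_{i-1},q_i).
\]
Then $\det(p_i,q_{i-1})=\det(p_i,q_i)=1$, so the $q_i$ are the vertices of $P^*$. For $h\in\Re^n$ close to $\mathbf 1=(1,\ldots,1)$, let $K_h=\{y:\det(p_i,y)\leq h_i\hbox{ for all }i\}$. With $\delta_i=(h_{i+1}-h_i)/a_i$, the $i$th side of $K_h$ runs from $h_iq_{i-1}-\delta_{i-1}p_i$ to $h_iq_i-\delta_ip_i$. The determinant of these two points is $b_ih_i^2+h_i(\delta_i-\delta_{i-1})$. Summing by parts, we see that $2\lambda_2(K_h)$ is the quadratic form
\[
F(h)=\sum_{i=1}^n b_ih_i^2-\sum_{i=1}^n\frac{(h_{i+1}-h_i)^2}{a_i}.
\]
Suppose that $f_{i+N}=-f_i$ for all $i$. For small $\varepsilon$, the polygons $K_{\mathbf 1\pm\varepsilon f}$ are reflections of each other about $o$, and half of their Minkowski sum lies in $K_{\mathbf 1}$. By \eqref{eq:BM} we have $F(\mathbf 1\pm\varepsilon f)\leq F(\mathbf 1)$, and adding these two inequalities yields $F(f)\leq0$.

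Choose $R$ so that the angles $\varphi_i=\arcsin\frac{a_i}{2R}$ satisfy $\varphi_1+\dots+\varphi_N=\frac\pi2$. This is possible, as the sum exceeds $\frac\pi2$ when $2R=\max a_i$, and tends to $0$ as $R\to\infty$. Since $a_{i+N}=a_i$, laying off the central angles $2\varphi_i$ on the circle of radius $R$ about $o$ produces points $z_i$ with $|z_{i+1}-z_i|=a_i$ and $z_{i+N}=-z_i$. Apply $F(f)\leq0$ to each of their two coordinates, and add. We obtain $R^2\sum b_i\leq\sum a_i$. Hence, by the concavity of the sine,
\[
\lambda_2(P)\lambda_2(P^\circ)=\frac14\sum_{i=1}^n a_i\sum_{i=1}^n b_i\leq\Big(\sum_{i=1}^n\sin\varphi_i\Big)^2\leq n^2\sin^2\frac\pi n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HT}]
For (1), choose $P=Q_n(B)$ to be $o$-symmetric. Since $B^\circ\subseteq P^\circ$, and $n\sin\frac\pi n$ increases with $n$, Lemma~\ref{lem:product} gives the upper bound. The regular $n$-gon of circumradius $1$ attains it, as its area is $\frac n2\sin\frac{2\pi}n$ and the area of its polar is $n\tan\frac\pi n$.

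For (2), scale $B$ so that $\max_{x,y\in B}\det(x,y)=1$; then $B\subseteq B^*$. The area of a convex quadrilateral is half the determinant of its diagonal vectors, which lie in $2B$. So $\lambda_2(Q_4(B))\leq2$, and a parallelogram $\conv\{\pm x,\pm y\}$ gives equality. We must therefore show that $\lambda_2(B^*)\geq3$.

The norm with unit ball $B^*$ is $\|y\|=\max_{x\in B}\det(x,y)$. Fix $u\in\bd B^*$. As $v$ moves along $\bd B^*$ from $u$ to $-u$, the value $\|v-u\|$ changes from $0$ to $2$, so it equals $1$ for some $v$. Then all vertices and all side vectors of the hexagon $H=\conv\{\pm u,\pm v,\pm(v-u)\}$ have norm $1$. As $H,B\subseteq B^*$, \eqref{eq:mono} and \eqref{eq:area} give
\[
\lambda_2(B^*)\geq V(H,B)=\tfrac12\cdot6=3.
\]
Finally, the affinely regular hexagon $B=\conv\{\pm(1,0),\pm(0,1),\pm(1,1)\}$ satisfies our normalization, and $B^*=B$ has area $3$.
\end{proof}

\section{An additional remark}\label{sec:rem}

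\begin{remark}
The proof of \eqref{eq:sum} uses only that $S$ and $T$ are convex, so the formula can be iterated. Lemma~\ref{lem:main} therefore extends, with the same proof, to $s$ simplices with a common point whose dimensions $k_1,\ldots,k_s$ add up to $d$ and whose convex hull is $d$-dimensional. The sharp constant is then $c_{k_1}\cdots c_{k_s}$. In particular,
\[
M^{Bus}(d+s,d)\geq\frac{\kappa_d}{c_{k_1}\cdots c_{k_s}}.
\]
For $s\geq3$, not every polytope with $d+s$ vertices has this form. So the argument does not settle \cite[Problem 7.1]{LW}, which asks for $M^{Bus}(n,d)$ when $d+3\leq n\leq2d-1$.
\end{remark}

\end{document}
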